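\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tp}{\tilde p}
\newcommand{\st}{\mathrm{st}}
\newcommand{\irr}{\mathrm{irr}}

\title{Monotonicity of the Tidal Deformability of Neutron Stars\\ in Unimodular Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unimodular gravity admits stars whose energy-momentum tensor is not conserved. Their tidal response has been studied numerically for the quadrupole of a polytrope. In this paper, the response is treated analytically and without a weak-field approximation, for every multipole $l\ge2$ and every monotone equation of state with $p\le\rho$. On the branch of stars connected to low masses, we prove that an outward non-conservation current of any profile raises the deformability at fixed mass, and that an inward one lowers it. For the current $k\rho$, the deformability increases strictly with $k$ for all $k\le0$ and, for an analytic equation of state, also for small positive $k$. The magnetic-type deformabilities change in magnitude in the same direction as the electric-type ones. The proof rests on a comparison theorem which also holds in general relativity. It implies that, among such stars with an inward or vanishing current, the homogeneous star has the largest Love numbers at given compactness.
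\end{abstract}

\section{Introduction}

A neutron star in a binary acquires multipole moments in the field of its companion. The coefficients of this response, the tidal Love numbers (TLNs), enter the gravitational-wave phase \cite{Flanagan} and have been constrained since GW170817 \cite{GW170817}. They depend both on the equation of state (EOS) and on the theory of gravity. In general relativity (GR), the electric-type and magnetic-type TLNs were formulated in Refs.~\cite{Hinderer,Damour,Binnington}. The magnetic-type ones differ for static and irrotational fluids \cite{Landry,Pani}.

Unimodular gravity (UG) retains only the trace-free part of the Einstein equations \cite{Weinberg}, so that energy-momentum need not be conserved \cite{Josset}. Astorga-Moreno et al.\ \cite{Astorga} constructed stars in UG with the law $\nabla^\mu T_{\mu\nu}=k\rho\,\delta^r_\nu$. Yang, Xie and Liu \cite{Yang} computed the quadrupolar TLNs of such stars numerically for the polytrope $p=\kappa\rho^2$. They found that the electric-type deformability grows with $k$ at fixed mass while the magnetic-type TLN falls, and concluded that the data prefer $k<0$. They left open whether this behavior persists for a realistic EOS or for other forms of non-conservation.

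Answering these questions requires a way to order the deformabilities of two stars without computing them. In Newtonian gravity this is provided by the Clairaut--Radau equation \cite{PoissonWill,Yip}. In GR, the homogeneous star is a standard reference model \cite{Damour,Postnikov,Chan}, and McLoughlin and Solon \cite{McLoughlin} recently bounded TLNs by means of passivity and stability. Closest to our method, Kyutoku \cite{Kyutoku1,Kyutoku2} cast Hartle's quadrupolar equations \cite{Hartle} in Riccati form. He showed that this form has the Clairaut--Radau equation as its Newtonian limit, and suggested that it might be simplified and used for tides. We know of no theorem that orders the TLNs of relativistic stars by their mass profiles.

In the present paper, we prove such a theorem and use it to address both questions of Ref.~\cite{Yang}. The main statement is Result~3 below. It covers all multipoles, both parities, phase transitions, and non-conservation currents of either sign with no restriction on their size. It also shows that the opposite trend of the magnetic-type TLN comes from its normalization by the stellar radius.

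Sec.~\ref{sec:UG} recalls the field equations. In Sec.~\ref{sec:stars}, we show how non-conservation rearranges the mass of a star. Sec.~\ref{sec:pert} reduces the perturbation equations to three Riccati equations, which are compared in Sec.~\ref{sec:mono}. Consequences and limitations are discussed in Sec.~\ref{sec:concl}. We set $G=c=1$.

\section{Unimodular gravity: field equations and effective fluid}\label{sec:UG}

With $\mathcal R$ the Ricci scalar, the field equations of UG are
\begin{equation}\label{UG}
R_{\mu\nu}-\tfrac14 g_{\mu\nu}\mathcal R=8\pi\left(T_{\mu\nu}-\tfrac14 g_{\mu\nu}T\right).
\end{equation}
They are generally covariant, so any coordinates may be used. Defining $V\equiv(\mathcal R+8\pi T)/32\pi$ and using the Bianchi identity, one obtains
\begin{equation}\label{Ein}
G_{\mu\nu}=8\pi\left(T_{\mu\nu}-Vg_{\mu\nu}\right),\qquad \nabla^\mu T_{\mu\nu}=\partial_\nu V .
\end{equation}
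This is the well-known description of UG by a variable vacuum energy \cite{Josset,Fabris}. If the matter is a perfect fluid with energy density $\rho$ and pressure $p$, the source in Eq.~\eqref{Ein} is a conserved perfect fluid with
\begin{equation}
\trho=\rho+V,\qquad \tp=p-V,\qquad w\equiv\trho+\tp=\rho+p .
\end{equation}

\section{Neutron stars in UG}\label{sec:stars}

\subsection{Structure equations}

We take the metric
\begin{equation}
ds^2=-e^{2\alpha}dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2 ,
\end{equation}
and write $f\equiv\alpha'$ and $\nabla^\mu T_{\mu\nu}=J(r)\,\delta^r_\nu$. Then Eq.~\eqref{Ein} gives
\begin{equation}\label{TOV}
m'=4\pi r^2\trho,\qquad f=\frac{m+4\pi r^3\tp}{r(r-2m)},\qquad \tp\,'=-wf,\qquad V'=J .
\end{equation}
Since $p'=-wf+J$, a positive current $J$ acts as an outward force. The model of Refs.~\cite{Astorga,Yang} is $J=k\rho$. We allow any current that does not change sign in the star.

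The EOS $\rho(p)$ is assumed to be strictly increasing and piecewise smooth, with $\rho(0)=0$. It may have finitely many jumps, including one at $p=0$, so phase transitions and self-bound matter are included. By a star we mean a solution of Eq.~\eqref{TOV} with a regular center, $2m<r$, continuous and piecewise smooth $p$ and $V$, and $p>0$ for $r<R$, such that
\begin{equation}\label{BC}
p=V=0\quad\text{for } r\ge R .
\end{equation}
Its mass is $M=m(R)$ and its compactness is $C=M/R$.

The condition $V(R)=0$ is necessary for a Schwarzschild exterior without a surface layer, because otherwise $f$ jumps at $R$. In Refs.~\cite{Astorga,Yang} the constant in $V$ is fixed at the center, which leaves $V(R)=k\int_0^R\rho\,dr+O(k^2)$. Our stars differ from theirs by this term, which drops out only in the weak-field limit.

It is convenient to use the dimensionless quantities
\begin{equation}
\begin{gathered}
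x=\frac mr,\qquad s=4\pi r^2\trho,\qquad q=4\pi r^2\tp,\qquad z=\sqrt{1-2x},\\
F=rf,\qquad v=zF,\qquad b=z+v ,
\end{gathered}
\end{equation}
and the derivative $D\equiv zr\,d/dr\equiv d/d\tau$. In these variables, Eq.~\eqref{TOV} yields
\begin{gather}
x+q=zv,\qquad b^2=1+2q+v^2,\label{alg}\\
Dz=x-s,\qquad Dv=s+3q-bv,\qquad Dq=2zq-(s+q)v,\qquad Db=2q-v^2 .\label{flow}
\end{gather}

Two sets of conditions will recur:
\begin{itemize}
\item[(P)] $\tp>0$ and $\trho+3\tp>0$ for $0\le r<R$;
\item[(C)] $\trho$ is non-increasing and $\tp\le\trho$.
\end{itemize}
Under (P), the equation for $Dv$ shows that $v>0$ for all $r>0$.

If $J\ge0$, then $V\le0$. Hence $\tp\ge p$ and $\trho+3\tp=\rho+3p-2V$, and (P) holds.

If $J\le0$, then $V\ge0$, so $\trho$ and $m$ are positive inside the star. It follows that $\tp\,'<0$ wherever $\tp\ge0$, and integrating inward from $\tp(R)=0$ gives (P). Moreover $p'=\tp\,'+J<0$, so $\trho=\rho+V$ decreases outward. Thus (C) holds as well, provided that $p\le\rho$.

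\subsection{Bounds on the gravitational field}

We first bound $F$ and $b$ under (P) and (C), following the phase-plane method of Buchdahl and Bondi \cite{Buchdahl,Bondi}. These conditions give $0\le q\le s\le3x$, so $\omega\equiv q/x$ lies in $[0,3]$. By Eq.~\eqref{flow},
\begin{equation}
a\equiv z+\frac{2x}{v}=z\,\frac{3+\omega}{1+\omega}\qquad\text{obeys}\qquad Da=-\frac{3x-s}{v^2}\,Db .
\end{equation}
Where $Db\ge0$, we have $2q(1-2x)\ge(x+q)^2$, that is, $x\le2\omega/(1+6\omega+\omega^2)$. At such points
\begin{equation}
a^2\ge1+\frac{8}{1+6\omega+\omega^2}\ge\frac97,\qquad
b^2\le1+4q\le1+\frac{8\omega^2}{1+6\omega+\omega^2}\le\frac{25}{7}.
\end{equation}
These points include a neighborhood of the center. On each remaining interval, $b$ decreases and $a$ does not. Therefore $a^2\ge9/7$ and $b^2\le25/7$ everywhere, and
\begin{equation}
2F=\frac{(3+\omega)^2}{a^2(1+\omega)}-(1+\omega)\le\frac{54+24\omega-2\omega^2}{9(1+\omega)}\le6 .
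\end{equation}
In summary, (P) and (C) imply
\begin{equation}\label{apriori}
F\le3,\qquad b<2\qquad\text{for all } r>0 .
\end{equation}

\subsection{Ordering of the mass profiles}\label{sec:order}

Consider two stars A and B that satisfy (P), with $m_A\ge0$ and $m_A\ge m_B$ for all $r$. Then $z_A\le1$ and $z_A\le z_B$. Eliminating $q$ and $v$ from $Db$ gives $rb'=4b-2z-(1+b^2)/z$, which does not contain the density. The difference $\Delta=b_A-b_B$ obeys
\begin{equation}\label{Delta}
r\Delta'=\left(4-\frac{b_A+b_B}{z_A}\right)\Delta-(z_B-z_A)\left(\frac{1+b_B^2}{z_Az_B}-2\right).
\end{equation}
The last bracket is positive, because $1+b_B^2\ge2b_B>2z_Az_B$. The coefficient of $\Delta$ is $2+O(r^2)$ at the center. Hence $E\Delta/r^2$ is non-increasing, where $E(r)>0$ is an integrating factor with $E(0)=1$. Outside both stars, $b=(1-x)/\sqrt{1-2x}$ increases with $x$, so $\Delta\ge0$ there. We conclude that
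\begin{equation}\label{border}
b_A\ge b_B,\qquad v_A\ge v_B,\qquad F_A\ge F_B\qquad\text{for all } r>0 .
\end{equation}

If $M_A>M_B$, the same argument bounds $\Delta/r^2$ below by a positive constant on every bounded interval. By Eq.~\eqref{alg}, $q_A-q_B=z\Delta$ wherever the mass functions agree, and $\Delta/r^2\to4\pi(\tp_A-\tp_B)$ at the center. Thus, for $M_A>M_B$,
\begin{equation}\label{Porder}
\tp_A(r_0)>\tp_B(r_0)\quad\text{at every } r_0\ge0 \text{ with } m_A(r_0)=m_B(r_0).
\end{equation}

Next, let the currents be ordered in one of two ways:
\begin{itemize}
\item[(a)] $J_A\le0\le J_B$, with arbitrary profiles;
\item[(b)] $J_A=k_A\rho_A$ and $J_B=k_B\rho_B$, with $k_A\le k_B<0$.
\end{itemize}
We claim that at the same points $r_0$,
\begin{equation}\label{Vorder}
V_A(r_0)\ge V_B(r_0).
\end{equation}
In case (a) this holds because $V_A\ge0\ge V_B$. In case (b), the solution of $V'=k(\trho-V)$ that vanishes outside the star is
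\begin{equation}
V(r)=|k|\int_r^\infty e^{-|k|(u-r)}\trho(u)\,du=\int_0^\infty e^{-y}\,\trho\!\left(r+\frac{y}{|k|}\right)dy .
\end{equation}
Since $\trho_A$ is non-increasing, replacing $|k_A|$ by $|k_B|$ in $V_A$ cannot increase it. With the decreasing function $K(u)=|k_B|e^{-|k_B|(u-r_0)}/4\pi u^2$, we then have
\begin{equation}
V_A(r_0)-V_B(r_0)\ge\int_{r_0}^\infty K\,(m_A-m_B)'\,du=-\int_{r_0}^\infty K'\,(m_A-m_B)\,du\ge0 .
\end{equation}
The boundary term also vanishes for $r_0=0$, because $m=O(r^3)$.

Several stars may share one mass, so a branch must be selected. We say that a star of mass $M$ lies on the \emph{main branch} if it is the endpoint $t=1$ of a family of stars $S_t$, $0<t\le1$, with the same EOS and the following properties:
\begin{itemize}
\item[(i)] $p$, $V$ and $m$ are continuous in $t$, uniformly in $r$, and $M_t<M$ for $t<1$;
\item[(ii)] $J_t\le0$ for small $t$, and the central pressure and the mass tend to zero as $t\to0$;
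\item[(iii)] $J_t\ge0$ if the final star has $J\ge0$, and $J_t=k_t\rho_t$ with $k\le k_t\le0$ if it has $J=k\rho$ with $k<0$.
\end{itemize}
For example, a sequence with fixed $k\le0$ that starts from zero mass lies on the main branch up to its first mass maximum. In Sec.~\ref{sec:k} we construct main-branch stars with both signs of $k$.

Now let A and B have the same EOS and the same mass $M$. Let their currents obey (a) or (b), and let B lie on the main branch. By (iii), every pair $(\mathrm A,S_t)$ also obeys (a) or (b). We use a sweeping argument of the kind familiar from elliptic equations \cite{Sattinger}. Define
\begin{equation}
\mathcal T=\{\,t\in(0,1):\ m_t\le m_A\ \text{for all } r\,\}.
\end{equation}
This set is closed in $(0,1)$.

It is also non-empty. Fix $r_1\in(0,R_A)$. For small $t$ we have $V_t\le p_t$, and so $\trho_t\le\rho(p_t(0))+p_t(0)<\trho_A$ on $[0,r_1]$. Beyond $r_1$, we have $m_t\le M_t<m_A(r_1)\le m_A$.

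To see that it is open, take $t\in\mathcal T$ and any $r_0\ge0$ with $m_t(r_0)=m_A(r_0)$. Adding Eqs.~\eqref{Porder} and \eqref{Vorder} gives $p_A(r_0)>p_t(r_0)$. Choose $p_\pm$ with $p_t(r_0)<p_-<p_+<p_A(r_0)$. For $r$ near $r_0$ and $t'$ near $t$, continuity gives
\begin{equation}\label{touch}
\trho_A-\trho_{t'}\ge\rho(p_+)-\rho(p_-)+V_A-V_{t'}>0 .
\end{equation}
If $r_0>0$, then $m_A-m_t$ would be negative just below $r_0$, which is impossible. So the two mass functions meet only at the center. There, Eq.~\eqref{touch} gives $m_{t'}\le m_A$ on a fixed interval $[0,r_2]$. On $[r_2,\infty)$, the difference $m_A-m_t$ has a positive infimum. Hence $t'\in\mathcal T$ for all $t'$ near $t$.

It follows that $\mathcal T=(0,1)$, and the limit $t\to1$ gives $m_B\le m_A$. If the two mass functions were identical, then $\trho$, $\tp$ and $w$ would agree. Since $w$ is strictly increasing in $p$, so would $p$, $V$ and $J$. We have obtained the following.

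\medskip\noindent\textbf{Result 1.} \emph{Let A and B have the same EOS and mass, with different currents obeying (a) or (b), and let B lie on the main branch. Then $m_A(r)\ge m_B(r)$ for all $r$, the two functions are not identical, and $R_A\le R_B$.}
\medskip

The argument also shows that an inward current cannot raise the maximum mass. Suppose that $J_A\le0$ and that the GR sequence runs continuously from zero mass up to the central pressure $\tp_A(0)$. If all these GR stars were lighter than A, the sweep would reach the last of them and contradict Eq.~\eqref{Porder} at $r_0=0$.

\section{Static linearized perturbations and TLNs}\label{sec:pert}

We work in the Regge--Wheeler gauge, with any $l\ge2$, and put $N\equiv(l-1)(l+2)\ge4$. The background is assumed to satisfy (P).

\subsection{Even-parity sector}

The law $J=k\rho$ is defined only in spherical symmetry, but no extension of it is needed here. For a static perturbation $\delta\alpha$ of the logarithm of the lapse, the angular and radial conservation equations of the effective fluid give
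\begin{equation}
\delta\tp=-w\,\delta\alpha,\qquad \delta\trho=\frac{\trho\,'}{f}\,\delta\alpha .
\end{equation}
These are the GR relations for a barotropic fluid with $w\,d\trho/d\tp=-\trho\,'/f$. Therefore any extension that admits a static deformed star leads to the GR master equation \cite{Hinderer,Damour} for $H\propto\delta\alpha$, evaluated on $(\trho,\tp)$:
\begin{equation}
r^2H''+\left(2+\frac{2x+q-s}{z^2}\right)rH'-\left[\frac{l(l+1)-5s-9q+4\pi r^2\trho\,'/f}{z^2}+4F^2\right]H=0 .
\end{equation}
In terms of $D$, it reads
\begin{equation}\label{H}
D^2H+b\,DH=\left[N+2+4v^2-5s-9q+\frac{Ds-2zs}{v}\right]H .
\end{equation}

Let $n\equiv(s+3q)/v\ge0$ and $\zeta\equiv n-2b$. From Eq.~\eqref{flow},
\begin{equation}
Dn=\frac{Ds+6zq}{v}-3(s+q)-n^2+nb .
\end{equation}
Together with Eq.~\eqref{alg}, this gives
\begin{equation}
D\zeta+\zeta^2+b\zeta=2+4v^2-5s-9q+\frac{Ds-2zs}{v}.
\end{equation}
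Consequently, $\eta\equiv DH/H-\zeta$ satisfies
\begin{equation}\label{eta}
D\eta=N-\eta^2-(2n-3b)\,\eta,\qquad \eta(0)=l-1 ,
\end{equation}
where we used $H\propto r^l$ and $n\to3$ at the center. This is a relativistic Clairaut--Radau equation. For $l=2$, $v\eta/2$ is the Riccati variable of Ref.~\cite{Kyutoku1}. At a density discontinuity, the standard matching condition $[rH'/H]=[s]/(x+q)$ \cite{Damour,Takatsy} says precisely that $\eta$ is continuous.

Outside the star, let $H_+$ and $H_-$ be the multiples of the Legendre functions $P_l^2(r/M-1)$ and $Q_l^2(r/M-1)$ that behave as $r^l$ and $r^{-l-1}$ at infinity. The electric-type deformability $\lambda_l$ and the TLN $k_l^{\rm E}$ are defined by
\begin{equation}
H\propto H_++\lambda_lH_-,\qquad \lambda_l=2k_l^{\rm E}R^{2l+1}.
\end{equation}
The usual dimensionless deformability is $\Lambda=\lambda_2/3M^5$.

\subsection{Odd-parity sector}

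Here $V$ is unperturbed, by parity. The GR equations for the metric function $h\equiv h_0$ (Eqs.~(9) and (13) of Ref.~\cite{Pani}) become
\begin{equation}\label{h}
D^2h-b\,Dh=\left[N+2-4x\pm2(s+q)\right]h .
\end{equation}
The upper sign describes a static fluid, as in Ref.~\cite{Yang}, and the lower sign an irrotational fluid. Both $h$ and $h'$ are continuous, and $h\propto r^{l+1}$ at the center.

Put $\psi\equiv Dh/h-2v$ in the static case and $\chi\equiv Dh/h-2z$ in the irrotational case. Using Eqs.~\eqref{alg} and \eqref{flow}, we find
\begin{align}
D\psi&=N+2-\psi^2-(3b-4z)\,\psi, & \psi(0)&=l+1,\label{psi}\\
D\chi&=N-\chi^2-(4z-b)\,\chi, & \chi(0)&=l-1 .\label{chi}
\end{align}

Outside the star, let $h_+\propto r^2\,{}_2F_1(1-l,l+2;4;r/2M)$ be the polynomial solution, normalized as $r^{l+1}$, and let $h_-\simeq r^{-l}$ be the decaying one. We define the magnetic-type deformabilities $\sigma_l^{\st}$ and $\sigma_l^{\irr}$ by
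\begin{equation}
h\propto h_+-\sigma_lh_- .
\end{equation}
The closed expression for the magnetic-type TLN in Ref.~\cite{Yang} equals $k_2^{\rm M}=\sigma_2^{\st}/3R^5$.

Each of Eqs.~\eqref{eta}, \eqref{psi} and \eqref{chi} has a positive constant term and a negative quadratic term. Hence $\eta$, $\psi$ and $\chi$ stay positive and finite for all $r$. In particular, $H$ and $h$ have no zeros at $r>0$. They cannot be purely decaying either, since the Riccati variables would then be negative at large $r$. The deformabilities are therefore finite.

Finally, two positive exterior solutions $u_i=u_++c_iu_-$ obey
\begin{equation}\label{Wr}
\frac{u_1'}{u_1}-\frac{u_2'}{u_2}=(c_1-c_2)\,\frac{u_+u_-'-u_-u_+'}{u_1u_2},
\end{equation}
and the Wronskian is negative. Thus, at a fixed exterior radius and fixed $M$, $\eta$ strictly decreases with $\lambda_l$, while $\psi$ and $\chi$ strictly increase with $\sigma_l$.

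\section{Monotonicity of the TLNs}\label{sec:mono}

\subsection{Signs of the deformabilities}

Let a star satisfy (P) and $\trho\ge0$. We compare it with the Schwarzschild metric of the same mass, labeled S, at equal values of $\tau$, setting $\tau=0$ at $r=R$ in both. The horizon is at a finite $\tau_H<0$, whereas the stellar center is at $\tau=-\infty$. By Eqs.~\eqref{alg} and \eqref{flow},
\begin{equation}
Dz=\tfrac12(1-z^2)-s,\qquad Db=1-b^2+4q .
\end{equation}
Integrating inward gives $z\ge z_S$ and $b\le b_S$ on $(\tau_H,0]$.

Let $\eta_S$, $\psi_S$ and $\chi_S$ be formed from $H_+$ and $h_+$. These two functions are positive for $r>2M$ and have simple zeros at $r=2M$. Hence $\eta_S\to+\infty$, $\chi_S\to+\infty$ and $\psi_S=D\ln(h_+/z_S^2)\to0$ as $\tau\to\tau_H$. Near $\tau_H$ we thus have
\begin{equation}\label{BH}
\eta<\eta_S,\qquad \chi<\chi_S,\qquad \psi>\psi_S .
\end{equation}

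Write any of the three Riccati equations as $DU=\text{const}-U^2-\gamma U$. Then
\begin{equation}
D(U-U_S)=-(U+U_S+\gamma_S)(U-U_S)-(\gamma-\gamma_S)\,U .
\end{equation}
We have $\gamma\ge\gamma_S$ for $\eta$ and $\chi$, and $\gamma\le\gamma_S$ for $\psi$. So Eq.~\eqref{BH} persists up to the surface, and Eq.~\eqref{Wr} gives
\begin{equation}\label{signs}
\lambda_l>0,\qquad \sigma_l^{\st}>0,\qquad \sigma_l^{\irr}<0 .
\end{equation}

\subsection{Comparison of two stars}

Let A satisfy (P) and (C), and let B satisfy (P). Suppose that they have the same mass and that $m_A\ge m_B$, with strict inequality somewhere. Their EOS need not agree. By Eqs.~\eqref{apriori} and \eqref{border}, both stars have $F\le3$ and $b<2$.

With $Y\equiv v^2\eta$, all three equations take the form $rU'=\Phi(z,b,U)$, where
\begin{align}
\Phi_Y&=\frac1z\left[N(b-z)^2-\frac{Y^2}{(b-z)^2}+bY\right],\\
\Phi_\chi&=\frac{N-\chi^2+b\chi}{z}-4\chi,\\
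\Phi_\psi&=4\psi-\frac{\mathcal G}{z},\qquad \mathcal G\equiv\psi^2+3b\psi-N-2 .
\end{align}
The density no longer appears. The difference $X=U_A-U_B$ obeys
\begin{equation}\label{X}
rX'=cX+\Sigma,\qquad \Sigma=\Phi(z_A,b_A,U_B)-\Phi(z_B,b_B,U_B),
\end{equation}
where $c$ is the difference quotient of $\Phi(z_A,b_A,\cdot)$ between $U_A$ and $U_B$.

For $Y$, we have $X=O(r^4)$ and $c\le b_A/z_A\to1$ at the center. For $\chi$ and $\psi$, we have $X\to0$ and $c\to-(2l+1)$. In every case the center contributes no boundary term, and
\begin{equation}\label{Xint}
X(r)=\int_0^r\exp\left(\int_u^r c\,\frac{dr'}{r'}\right)\Sigma(u)\,\frac{du}{u}.
\end{equation}
It remains to find the sign of $\Sigma$. We first raise $b$ from $b_B$ to $b_A$, and then lower $z$ from $z_B$ to $z_A$.

\emph{Electric-type case.} The first step does not decrease $\Phi_Y$, since $\partial_b\Phi_Y>0$. Along the second, put $v=b_A-z$, $F=v/z$ and $\hat\eta=Y_B/v^2$. Then $0<F\le3$ and $0<\hat\eta\le\eta_B$, and
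\begin{equation}\label{dz}
-\partial_z\Phi_Y=F\left[N(2+F)+(2-F)\hat\eta^2+Fb_A\hat\eta\right].
\end{equation}
This is positive if $F\le2$.

For $2<F\le3$ we need a bound on $\hat\eta$. Since $n\ge0$ and $b<2$, Eq.~\eqref{eta} gives $D\eta_B\le N-\eta_B^2+6\eta_B$. Therefore $\hat\eta\le\eta_B\le3+\sqrt{9+N}$, and hence $\hat\eta^2\le N+6\hat\eta$. Furthermore, $F_A>2$ means $v_A>2b_A/3$, so $b_A^2\ge1+v_A^2$ gives $b_A>4/3$. The bracket in Eq.~\eqref{dz} is then at least
\begin{equation}
4N+\hat\eta\left[\tfrac43F-6(F-2)\right]\ge4N-2\hat\eta\ge4N-6-2\sqrt{9+N}>0 ,
\end{equation}
because $N\ge4$. Thus $\Sigma\ge0$.

\emph{Irrotational case.} Since $4z-b=z(3-F)\ge0$, Eq.~\eqref{chi} gives $\chi_B^2\le N$. So $\Phi_\chi$ increases with $b$ and decreases with $z$, and again $\Sigma\ge0$.

\emph{Static case.} In star B, $\mathcal G=4(l+1)$ at the center, and
\begin{equation}
D\mathcal G=-(2\psi+3b)\,\mathcal G+\psi\left[8z\psi+6q+3z^2\left(4+4F-F^2\right)\right].
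\end{equation}
The square bracket is positive for $0\le F\le3$, so $\mathcal G>0$ everywhere. Hence $\Phi_\psi$ decreases with $b$ and increases with $z$, and $\Sigma\le0$.

In all three cases, $\Sigma\ne0$ wherever $m_A>m_B$. Outside both stars the two backgrounds coincide, and Eq.~\eqref{Xint} gives $\eta_A>\eta_B$, $\chi_A>\chi_B$ and $\psi_A<\psi_B$ there. Combining this with Eq.~\eqref{Wr}, and applying Eq.~\eqref{signs} to star A, we arrive at the comparison theorem.

\medskip\noindent\textbf{Result 2.} \emph{Let A and B be stars of equal mass that satisfy (P), and let A also satisfy (C). If $m_A\ge m_B$ for all $r$ and $m_A\not\equiv m_B$, then for every $l\ge2$}
\begin{equation}\label{main}
0<\lambda_{l,A}<\lambda_{l,B},\qquad
0<\sigma^{\st}_{l,A}<\sigma^{\st}_{l,B},\qquad
0>\sigma^{\irr}_{l,A}>\sigma^{\irr}_{l,B}.
\end{equation}

One application is to take for B the homogeneous GR star with the mass and radius of A. It exists because $F(R)\le3$ gives $C\le3/7<4/9$. Condition (C) gives $m_A\ge Mr^3/R^3$ for $r\le R$. Hence every star with $J\le0$ and $p\le\rho$, including those of GR, obeys
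\begin{equation}\label{hom}
0<k_l^{\rm E}\le k_l^{\rm E,hom}(C),\qquad
0<\sigma_l^{\st}\le\sigma_l^{\st,\rm hom},\qquad
0>\sigma_l^{\irr}\ge\sigma_l^{\irr,\rm hom}.
\end{equation}
For $C\le3/8$ the homogeneous star itself satisfies (C), so the bounds are optimal under (P) and (C).

\subsection{Dependence on the non-conservation parameter}\label{sec:k}

Result 1 supplies the ordering of mass functions that Result 2 requires. Together they give our main statement.

\medskip\noindent\textbf{Result 3.} \emph{Let A and B have the same EOS and the same mass, with $p\le\rho$ in A and with B on the main branch. Suppose that either}
\begin{itemize}
\item[(a)] \emph{$J_A\le0\le J_B$, with arbitrary profiles that are not both identically zero, or}
\item[(b)] \emph{$J_A=k_A\rho_A$ and $J_B=k_B\rho_B$, with $k_A<k_B<0$.}
\end{itemize}
\emph{Then the inequalities \eqref{main} hold for every $l\ge2$. In particular, for $J=k\rho$ and main-branch stars of fixed mass, $\lambda_l$, $\sigma_l^{\st}$ and $|\sigma_l^{\irr}|$ increase strictly with $k$ on $k\le0$, and exceed their GR values for every $k>0$.}
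\medskip

We now show that such stars exist for both signs of $k$, and that the increase continues into $k>0$. Take a GR star of mass $M$ on a continuous sequence starting from zero mass. Assume that it is heavier than all its predecessors and that $dM/dp_c>0$. Assume also that $\rho(p)$ is analytic near the central pressure $p_c$, and that $p\le\rho$ up to pressures slightly above $p_c$. We vary the data $(p_c,V_c,k)$, where $V_c=V(0)$.

Near the center, $\mathbf U=(m/r^3,p,V,\eta,\chi,\psi)$ obeys an analytic system $r\mathbf U'=\mathbf W(r,\mathbf U,k)$. Its Jacobian at $r=0$ is triangular, with eigenvalues $-3$, $0$ and $-(2l+1)$. By the Briot--Bouquet theorem \cite{Iwasaki}, such a system has a unique analytic solution through a zero of $\mathbf W(0,\cdot,k)$ when no eigenvalue is a positive integer. The convergence of the series is locally uniform in the data, so the solution is analytic in them too.

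Away from the center, $\mathcal H=\int_0^pdp/w$ obeys $\mathcal H'=-f+k\rho/w<0$ for small $|k|$. With $\mathcal H$ as the independent variable, the equations are piecewise continuous in $\mathcal H$ and analytic in the unknowns and in $k$. All surface values are therefore analytic in $(p_c,V_c,k)$.

At $k=0$ we have $V(R)=V_c$, so the determinant $\partial(m(R),V(R))/\partial(p_c,V_c)$ equals $dM/dp_c\ne0$. The implicit function theorem gives an analytic family of stars with $V(R)=0$, labeled by the mass and by $k$. Its members of mass $M$ lie on the main branch: follow the GR sequence to a mass slightly below $M$, switch on $k$, and then raise the mass to $M$.

Along this family, each of $\lambda_l$, $\sigma_l^{\st}$ and $|\sigma_l^{\irr}|$ is analytic in $k$ and, by Result 3, larger for $k>0$ than at $k=0$. Its derivative has isolated zeros, and so must be positive on some interval $(0,k_+)$. The strict increase thus extends to all $k<k_+$, where $k_+>0$ may depend on $M$, $l$ and the EOS.

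\subsection{The magnetic-type TLN of the polytrope}

Result 3 may seem to conflict with the decrease of $k_2^{\rm M}$ found in Ref.~\cite{Yang}. The weak-field limit of their model shows how the two are compatible.

To first order in $m/r$, Eq.~\eqref{psi} with $l=2$ gives $r\psi'=-5(\psi-3)-12m/r$. Matching to the exterior form $\psi=3-3M/r+5\sigma_2^{\st}/r^5$ yields
\begin{equation}
\sigma_2^{\st}=\frac35\int r^4\,dm .
\end{equation}
For $p=\kappa\rho^2$, the equilibrium condition $2\kappa\rho'=k-m/r^2$ is solved by
\begin{equation}
\rho=\rho_c\,\frac{\sin\xi+\varepsilon(1-\cos\xi)}{\xi},\qquad
\xi=\frac rd,\qquad d^2=\frac{\kappa}{2\pi},\qquad \varepsilon=\frac{k}{2\pi d\rho_c}.
\end{equation}
To first order in $\varepsilon$, we have $R=d(\pi+2\varepsilon)$ and $M=4\pi d^3\rho_c\,[\pi+\varepsilon(\pi^2+4)/2]$. At fixed $M$, it follows that
\begin{equation}
\delta\ln\sigma_2^{\st}=\left[\frac{\pi^6/6+5\pi^4-60\pi^2+240}{\pi^5-20\pi^3+120\pi}-\frac{\pi^2+4}{2\pi}\right]\varepsilon\approx2.5\,\varepsilon,
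\qquad
\delta\ln R^5=\frac{10}{\pi}\,\varepsilon\approx3.2\,\varepsilon .
\end{equation}
Hence $\delta\ln k_2^{\rm M}\approx-0.7\,\varepsilon$. The TLN falls with $k$ because $R^5$ grows faster than the induced current quadrupole.

\section{Conclusions and discussions}\label{sec:concl}

We have derived the dependence of the tidal deformability on non-conservation in UG directly from the field equations. On the main branch, an outward current moves the mass of a star outward at every radius, and this strengthens the tidal response for every multipole and both parities. The electric-type trend observed in Ref.~\cite{Yang} for one polytrope is therefore independent of the EOS and, as regards the comparison with GR, of the profile of the current. Result 2 and the bounds \eqref{hom} also apply to ordinary stars in GR.

These results bear on the interpretation of gravitational-wave data. If an EOS predicts too large a $\Lambda$ in GR, no outward current can repair it on the main branch. An inward current lowers $\Lambda$, but it cannot raise the maximum mass.

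A lower $\Lambda$ is not in itself evidence for UG. For $J\le0$, we have $|\tp\,'|\le|p'|$ and $|\trho\,'|\ge|\rho'|$. Each such star therefore has the same metric and TLNs as a GR star whose EOS $\tp(\trho)$ is monotone, and is causal if the original EOS is.

It was proposed in Ref.~\cite{Yang} that opposite shifts of the electric-type and magnetic-type TLNs could separate UG from Rastall gravity \cite{Meng}. The waveform, however, depends on $\lambda_2/M^5$ and $\sigma_2/M^5$, and we have shown that their magnitudes always shift together under the hypotheses of Result 3.

Several cases remain outside our proof. Two positive values of $k$ have been ordered only below $k_+$, for which we have no explicit estimate; larger values are compared only with $k\le0$. The main-branch condition on star B excludes neutron stars that are lighter than an earlier member of their sequence, such as the heaviest white dwarf of a unified EOS. Currents that change sign are not covered, and time-dependent tides would require a covariant law for the current.

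\end{document}
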